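\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumerate,times}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\bar{\theta}}
\newcommand{\fl}{\underline{f}}
\newcommand{\fh}{\bar{f}}
\newcommand{\ind}{\mathbf{1}}

\title{Optimal Dynamic Rewards and the\\ Limits of Consecutive Working}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal rewards an agent for observable work over a finite horizon. The agent's costs are private and i.i.d., and payments cannot be negative. \citet{Liu} showed that if the lowest cost plus the mean cost is at least the highest cost, the best deterministic mechanism requires uninterrupted work once the agent starts. The optimal stochastic mechanism was left open. We characterize the optimum over all mechanisms, without this condition. Under the condition, we obtain explicit formulas and show that every optimal mechanism is consecutive. We also prove a converse: when the condition fails and the horizon is long, the only consecutive mechanism that can be optimal is the one in which the agent always works. Finally, we give an example in which arbitrarily weak persistence of costs makes consecutive working suboptimal among deterministic mechanisms.
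\end{abstract}

\section{Introduction}

A delivery platform runs a bonus program for one week. It sees which shifts a courier works, but not how costly each shift is to him, and it may pay him but never charge him. One option is a streak bonus: the courier starts on a day of his choice and is paid only if he misses no shift afterwards. Could the platform do better by sometimes assigning shifts at random? Should it ever forgive a missed shift?

\citet{Liu} formulates this problem as one of dynamic screening with limited liability. The main theorem of that paper says that a streak bonus, called a \emph{consecutive-working menu}, is optimal unless the agent should simply work in every period. The theorem has two restrictions. Mechanisms must be deterministic, and the cost distribution, with support $[\lo,\hi]$ and mean $\mu$, must satisfy $\lo+\mu\ge\hi$.

Our first contribution is to solve the design problem without either restriction. The solution is a recursion in general, and it reduces to explicit formulas when $\lo+\mu\ge\hi$. Our second contribution is to show that this inequality, introduced as a convenient sufficient condition, is the exact condition for nontrivial streak bonuses to be optimal over long horizons.

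\subsection{Discussion of intuition}\label{sec:intuition}

An agent accepts a duty to work in all remaining periods if he expects a rent of at least $\Delta=\hi-\mu$ from it. An agent who has just worked is owed at least $\lo$. So when $\lo\ge\Delta$, the principal holds more than she needs after work, while she may hold too little after shirking. As \citet{Liu} observes, a lottery over actions lets her move promises from the first event to the second.

There is a limit to this transfer. An agent with a high cost can enter a lottery meant for a lower cost, collect the promise if he is excused, and quit if he is told to work. The expected promise attached to shirking in \emph{any} lottery therefore cannot exceed the rent of the highest type. One unit of that rent relaxes the constraints of all lotteries at once, so its shadow price must be divided among the types. Finding the right division solves the problem.

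Table~\ref{tab:example} shows the solution with two periods, costs uniform on $[1,2]$, and a value of work equal to $2$. An agent who works in period 1 must also work in period 2. An agent who is excused faces a posted wage in period 2, which is higher if he was less likely to be excused. The principal earns about $0.601$, against $0.598$ from the best deterministic mechanism.

\begin{table}[ht]
\centering
\begin{tabular}{ccc}
\toprule
Period-1 cost $\theta$ & Probability of being excused & Period-2 wage if excused\\
\midrule
$[1,\,1.5]$ & $0$ & n/a\\
$(1.5,\,1.682)$ & $0.0733/(7-4\theta)^2$ & $8-4\theta$\\
$[1.682,\,2]$ & $1$ & $1.271$\\
\bottomrule
\end{tabular}
\caption{The optimal mechanism in a two-period example (rounded).}
\label{tab:example}
\end{table}

Shadow prices also explain the converse. Along some histories in which the agent keeps waiting, the price of rent rises geometrically. The principal eventually wants to attract only costs close to $\lo$, with a reward close to $\lo$. If $\lo<\Delta$, such a reward cannot sustain a streak.

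\subsection{Overview of the main results}

Theorem~\ref{thm:general} covers every cost distribution in the model. An optimal mechanism keeps a balance for the agent and draws a random wage in each period. The theorem gives a recursion for the optimal value, together with necessary and sufficient conditions for optimality.

Theorem~\ref{thm:closed} solves the recursion when $\lo+\mu\ge\hi$. Every optimal mechanism is then consecutive, and one is obtained by solving a single scalar equation at each history. Virtual costs need not be monotone.

Theorem~\ref{thm:converse} is the converse. For each distribution with $\lo+\mu<\hi$, no nontrivial consecutive mechanism is optimal over long horizons, whatever the value of work. Liu's menus likewise cease to be optimal among deterministic mechanisms. Moreover, no weaker condition on the support and the mean suffices at any horizon of two or more periods.

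Section~\ref{sec:model} presents the model and Section~\ref{sec:main} states these results. Section~\ref{sec:solving} explains the method. Section~\ref{sec:properties} gives an exact test for when the agent should always work. Section~\ref{sec:persistent} treats persistent costs, and Section~\ref{sec:conclusion} concludes. Proofs are in the Appendix.

\subsection{Related literature}

The closest work is \citet{Liu}, from which we take the model and the use of deferred pay as a deposit. Besides its main theorem, that paper shows that every optimal deterministic mechanism has a trial stage followed by a stage of full work. It also proposes a stochastic improvement, notes that full work can follow any realization of work when $\lo+\mu\ge\hi$, and leaves the optimal stochastic mechanism open. The stochastic construction there is vulnerable to the deviation described above (see Section~\ref{sec:constraints}). Its conclusion that randomization helps is nevertheless correct, by our Theorem~\ref{thm:closed}(iii). Joint deviations in reports and actions are standard since \citet{Myerson86}, and misreporting followed by quitting is the veto constraint of \citet{Forges} and \citet{CJ}.

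Our tools have well-known precedents. Promised utility as a state variable goes back to \citet{SS}, and multipliers serve as state variables in \citet{MM}. We use the ironing of \citet{Myerson81} and random prices in the manner of \citet{BDM}. For dynamic auctions with ex post participation constraints, \citet{ADH} and \citet{MPTZ16} reduce the history to a scalar balance, and \citet{MPTZ19} describe the optimum by duality. In our setting the agent's realized payoff may be negative, but he can leave after seeing the outcome of a lottery. This constraint is the source of our formulas.

\citet{KLT}, \citet{KL}, and \citet{KS} study dynamic screening when the agent's payoff, and not just his payment, must be nonnegative in each period. \citet{STZ} study nonnegative rewards with correlated costs over two periods, for a principal who has a fixed budget and does not screen.

\section{Model}\label{sec:model}

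There are $N$ periods and no discounting. In each period the agent (he) privately learns a cost $\theta_t$ and either works ($x_t=1$) or shirks ($x_t=0$). Actions are public. Costs are i.i.d.\ with distribution $F$ and a continuous, positive density $f$ on $\Theta=[\lo,\hi]$, where $0\le\lo<\hi$. Work is worth $\alpha\ge\hi$ to the principal (she). Both parties are risk neutral. Let $\fl=\min f$, $\fh=\max f$, $\mu=E\theta$, and
\[
A(c)=\int_{\lo}^cF(\theta)\,d\theta,\qquad L(c)=\int_c^{\hi}(\alpha-\theta)\,dF(\theta),\qquad \Delta=A(\hi)=\hi-\mu .
\]
A posted wage $c$ leaves the agent rent $A(c)$ and forgoes surplus $L(c)$.

The principal commits to a direct mechanism \citep{Myerson86}. In each period the agent reports a cost and receives a possibly random recommendation. He then obeys or quits, and quitting ends all payments. Payments are nonnegative. As in \citet[Proposition 1]{Liu}, we defer them all to the end, which only makes quitting less attractive.

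Mechanisms can thus be described recursively. A zero-period mechanism is a nonnegative payment. An $n$-period mechanism assigns to each report $\theta$ a work probability $q(\theta)$ and two $(n-1)$-period mechanisms: $M^1(\theta)$ follows work and $M^0(\theta)$ follows shirking. All rules are Borel functions of the history. We write $s=1-q$ throughout.

\begin{definition}\label{def:impl}
A mechanism is \emph{implementable} if, at the start of every period, after every history and for every current cost, the expected payment is finite and truthful reporting with obedience is an optimal continuation strategy. It is \emph{consecutive} if, with probability one, $x_t=1$ implies $x_{t'}=1$ for all $t'>t$.
\end{definition}

For deterministic mechanisms this is the implementability notion of \citet{Liu}. All optimizations and payoff comparisons below are over implementable mechanisms.

The $n$-period \emph{full-work contract with rent $w$} requires work in all $n\ge1$ periods and pays $w+n\mu$. The temptation to quit is greatest in its first period, at cost $\hi$. Hence it is implementable if and only if $w\ge\Delta$. The case $w=\Delta$ is the \emph{always-working mechanism}.

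\subsection{Principal's optimization problem}

For an $n$-period mechanism $M$, let $U(M)$ be the agent's expected payoff, or \emph{rent}, and let
\[
D(M)=E\sum_{t=1}^n(1-x_t)(\alpha-\theta_t)
\]
be the surplus lost. The principal earns $n(\alpha-\mu)-U(M)-D(M)$. For $\lambda\ge0$ define
\[
K_n(\lambda)=\inf_M\{\lambda U(M)+D(M)\},
\]
so that $K_0=0$. A mechanism attaining the infimum is \emph{$\lambda$-optimal}. We call $\lambda$ the price of rent. The principal's own problem is the case $n=N$, $\lambda=1$, and other prices arise in continuation problems. We identify every mechanism with $D=0$ and $U=\Delta$ with the always-working mechanism.

\section{Main Results}\label{sec:main}

We begin with the known result. A \emph{consecutive-working menu} is a deterministic mechanism with cutoffs $c_1,\dots,c_N\in(\lo,\hi)$. The agent starts in the first period $t$ with $\theta_t\le c_t$, works until the end, and receives $c_t+\sum_{i>t}A(c_i)+(N-t)\mu$. If he never starts, he receives nothing.

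\begin{assumption}\label{ass}
$\lo+\mu\ge\hi$, that is, $\lo\ge\Delta$.
\end{assumption}

Theorem 1 of \citet{Liu} states that, under Assumption~\ref{ass}, the best deterministic mechanism is a consecutive-working menu or the always-working mechanism. Our first theorem needs neither the assumption nor determinism. For a probability measure $G$ on $\Theta$, write
\[
q_G(\theta)=G([\theta,\hi]),\qquad P_G(\theta)=\int_{[\theta,\hi]}c\,dG(c).
\]

\begin{definition}\label{def:wage}
A \emph{wage-lottery mechanism} keeps a balance $v\ge0$. In each period it selects, as a function of the date and the balance, a measure $G$ with $u=v-\int A\,dG\ge0$. After report $\theta$, it draws a wage from $G$ and recommends work if the wage is at least $\theta$. With $q=q_G(\theta)$ and $P=P_G(\theta)$, the new balance is
\begin{equation}\label{eq:update}
w_1=\max\{u+P,\;P/q\}\ \text{ after work},\qquad w_0=\min\{u+P,\;u/s\}\ \text{ after shirking},
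\end{equation}
where a fraction with denominator zero is omitted. The final balance is paid to the agent.
\end{definition}

Given $n\ge1$ and $\lambda\ge0$, call a pair of Borel functions $(\beta,\gamma)$ on $\Theta$ \emph{admissible} if $0\le\beta\le\gamma$ and $E\gamma\le\lambda$. These will be the next period's prices of rent after work and after shirking. Define
\begin{equation}\label{eq:psi}
\Psi(c)=\lambda A(c)+\int_{\lo}^c\big[K_{n-1}(\beta(\theta))-c\beta(\theta)\big]dF+\int_c^{\hi}\big[\alpha-\theta+K_{n-1}(\gamma(\theta))\big]dF .
\end{equation}

\begin{theorem}\label{thm:general}
For every $F$, every $n\ge1$ and every $\lambda\ge0$:
\begin{enumerate}[(i)]
\item Some wage-lottery mechanism is $\lambda$-optimal.
\item $\displaystyle K_n(\lambda)=\max_{(\beta,\gamma)\text{ admissible}}\ \min_{c\in\Theta}\Psi(c)$.
\item Fix any maximizer in (ii). A wage-lottery mechanism is $\lambda$-optimal if and only if, in its first period,
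\begin{enumerate}[(a)]
\item $G$ is concentrated on the minimizers of $\Psi$;
\item $u(\lambda-E\gamma)=0$, and $(\gamma-\beta)(u-sw_0)=0$ almost everywhere;
\item with probability one, the continuation is $\beta(\theta)$-optimal after work and $\gamma(\theta)$-optimal after shirking.
\end{enumerate}
\end{enumerate}
\end{theorem}

Under Assumption~\ref{ass} we can write down the maximizer. Let $\phi_\lambda(\theta)=\theta+\lambda F(\theta)/f(\theta)$ be the virtual cost, and let $\bar\phi_\lambda$ be its ironed version (Appendix~\ref{app:tools}). Put
\[
y_\lambda=\bar\phi_\lambda-\alpha,\qquad c(\lambda)=\max\{\theta: y_\lambda(\theta)\le0\}.
\]
The function $y_\lambda$ is continuous and nondecreasing, and $c(\lambda)>\lo$. For $n\ge2$, define
\begin{equation}\label{eq:cap}
\bar\gamma=\sup\Big\{g\ge0:\ \int_0^g\Pr\big(y_\lambda(\theta)>K_{n-1}(t)\big)\,dt\le\lambda\Big\}\in[0,\infty]
\end{equation}
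and
\begin{equation}\label{eq:gamma}
\gamma^*(\theta)=\min\big\{\bar\gamma,\ K_{n-1}^{-1}\big(y_\lambda(\theta)^+\big)\big\}.
\end{equation}
Here $z^+=\max\{z,0\}$. The function $K_{n-1}$ is continuous and strictly increasing from zero (Lemma~\ref{lem:basic}), and its inverse is taken to be $\infty$ above its range.

\begin{definition}\label{def:menu}
The \emph{consecutive lottery menus} $C_n(\lambda)$ and their rents $v_n(\lambda)$ are defined recursively. The menu $C_1(\lambda)$ posts the wage $c(\lambda)$, and $v_1(\lambda)=A(c(\lambda))$. Let $n\ge2$. If $\bar\gamma=\infty$, then $C_n(\lambda)$ is the always-working mechanism and $v_n(\lambda)=\Delta$. Otherwise put $u=v_{n-1}(\bar\gamma)$ and proceed as follows.
\begin{enumerate}[(i)]
\item A type $\theta\le c(\lambda)$ works for sure. A type $\theta>c(\lambda)$ is excused with probability $s(\theta)=u/v_{n-1}(\gamma^*(\theta))$.
\item An excused agent faces $C_{n-1}(\gamma^*(\theta))$.
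\item An agent who works enters the full-work contract with rent
\[
w_1(\theta)=\begin{cases}
u+c(\lambda)+\int_{c(\lambda)}^{\hi}q(r)\,dr,&\theta\le c(\lambda),\\[1mm]
\theta+\frac{1}{q(\theta)}\int_\theta^{\hi}q(r)\,dr,&\theta>c(\lambda).
\end{cases}
\]
\end{enumerate}
A recommendation of probability zero is followed by no work and no pay. The rent of this menu is $v_n(\lambda)=u+\int_\Theta F(\theta)q(\theta)\,d\theta$.
\end{definition}

\begin{theorem}\label{thm:closed}
Under Assumption~\ref{ass}, for every $n\ge1$ and $\lambda\ge0$:
\begin{enumerate}[(i)]
\item $C_n(\lambda)$ is well defined, implementable and $\lambda$-optimal. In particular, $C_N(1)$ is optimal among all mechanisms. The values are $K_1(\lambda)=\lambda\Delta-Ey_\lambda^+$ and, for $n\ge2$,
\begin{equation}\label{eq:closed}
K_n(\lambda)=\begin{cases}\lambda\Delta-E\big(y_\lambda-K_{n-1}(\bar\gamma)\big)^+,&\bar\gamma<\infty,\\ \lambda\Delta,&\bar\gamma=\infty.\end{cases}
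\end{equation}
\item Every $\lambda$-optimal mechanism is consecutive.
\item If $n\ge2$ and $\bar\gamma<\infty$, no deterministic mechanism is $\lambda$-optimal.
\end{enumerate}
\end{theorem}

When $\bar\gamma<\infty$, the menu has three regions. Types below the static optimal wage $c(\lambda)$ start at once. Types with $y_\lambda\ge K_{n-1}(\bar\gamma)$ wait. The types in between enter lotteries. In the example of Section~\ref{sec:intuition}, $K_1(t)=t/(2+2t)$, $v_1(t)=1/(2(1+t)^2)$ and $y_1(\theta)=2\theta-3$. Equation~\eqref{eq:cap} becomes $\bar\gamma+\log(1+\bar\gamma)=4$, so $\bar\gamma\approx2.693$, which yields Table~\ref{tab:example}.

The next theorem shows that Assumption~\ref{ass} is sharp, both for Theorem~\ref{thm:closed}(ii) and for Liu's theorem.

\begin{theorem}\label{thm:converse}
Suppose that Assumption~\ref{ass} fails.
\begin{enumerate}[(i)]
\item There is an $N_0$, depending only on $F$, such that for all $N\ge N_0$ and all $\alpha\ge\hi$, no consecutive mechanism other than the always-working mechanism is optimal.
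\item For all $\alpha\ge\hi$, no consecutive-working menu is optimal among deterministic mechanisms if
\[
N>1+\frac{8\fh^{\,2}}{\fl^{3}(\Delta-\lo)} .
\]
\item There is a continuous, positive density with the same support and mean as $f$ such that, for $\alpha=\hi$ and every $N\ge2$, some deterministic mechanism earns strictly more than every consecutive mechanism.
\end{enumerate}
\end{theorem}

Thus, for each $F$ and all long horizons, whenever the always-working mechanism is not optimal, \emph{a consecutive mechanism is optimal if and only if Assumption~\ref{ass} holds}. Part (iii) shows that this case is not vacuous, because the always-working mechanism can be suboptimal at every horizon. The proof of part (i) gives $N_0$ explicitly.

\section{Solving the Dynamic Design Problem}\label{sec:solving}

We proceed in three steps. We first reduce implementability to conditions on one period. We then attach prices to continuation rents. Finally, we compute the prices when rent is free after work.

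\subsection{The constraints of one period}\label{sec:constraints}

For any mechanism, write $w_x(\theta)=U(M^x(\theta))$.

\begin{lemma}\label{lem:ic}
A mechanism with implementable continuations is implementable if and only if $q$ is nonincreasing and there is a $u\ge0$ such that, for all $\theta$,
\begin{align}
q(\theta)w_1(\theta)+s(\theta)w_0(\theta)&=u+\theta q(\theta)+\int_\theta^{\hi}q(r)\,dr,\label{eq:env}\\
s(\theta)w_0(\theta)&\le u.\label{eq:veto}
\end{align}
In that case $q=q_G$ almost everywhere for some $G$, the right side of \eqref{eq:env} equals $u+P_G(\theta)$ almost everywhere, and $U(M)=u+\int A\,dG$.
\end{lemma}

Here $u$ is the payoff of the highest type. Constraint \eqref{eq:veto} prevents him from reporting $\theta$ and quitting if told to work. For deterministic mechanisms it follows from the other conditions, but for stochastic ones it does not. The constructions in Propositions 5 and 6 of \citet{Liu} place a type's whole rent on shirking, so that $sw_0=u+\int_\theta^{\hi}q$. This violates \eqref{eq:veto} whenever the integral is positive.

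Let $\ell_n(v)=\inf\{D(M):U(M)\le v\}$, taken over $n$-period mechanisms.

\begin{proposition}\label{prop:frontier}
The function $\ell_n$ is convex, continuous and nonincreasing on $[0,\infty)$. There is a Borel rule for selecting wage lotteries under which the wage-lottery mechanism with initial balance $v$ is implementable and has $U=v$ and $D=\ell_n(v)$, for every $v\ge0$.
\end{proposition}

By convexity, the principal would like the two continuation rents to be equal. Rule \eqref{eq:update} makes them as close as \eqref{eq:veto} allows.

\subsection{Pricing continuation rents}

\begin{lemma}\label{lem:basic}
Let $n\ge1$.
\begin{enumerate}[(i)]
\item $K_n$ is concave and continuous, and $0\le K_{n-1}(\lambda)\le K_n(\lambda)\le\lambda\Delta$.
\item An implementable $n$-period mechanism with $D=0$ has $U\ge\Delta$.
\item $K_n(\lambda)<n(\alpha-\mu)$, and every $\lambda$-optimal mechanism has $U>0$.
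\item If $M$ is $\lambda$-optimal, then $K_n(t)\le K_n(\lambda)+(t-\lambda)U(M)$ for all $t\ge0$. Consequently $K_n$ is strictly increasing, and the rent of a $\lambda$-optimal mechanism is nonincreasing in $\lambda$.
\end{enumerate}
\end{lemma}

For an implementable $M$ and integrable functions $0\le\beta\le\gamma$, write $K=K_{n-1}$ and
\begin{align*}
\mathcal R={}&E\big[(\gamma-\beta)(u-sw_0)\big]+E\big[q\big(\beta w_1+D(M^1)-K(\beta)\big)\big]\\
&+E\big[s\big(\gamma w_0+D(M^0)-K(\gamma)\big)\big].
\end{align*}
All three integrands are nonnegative, by \eqref{eq:veto} and the definition of $K$.

\begin{proposition}\label{prop:dual}
With $u$ and $G$ as in Lemma~\ref{lem:ic},
\begin{equation}\label{eq:identity}
\lambda U(M)+D(M)=\int\Psi\,dG+(\lambda-E\gamma)u+\mathcal R .
\end{equation}
Moreover, some admissible pair satisfies $\min\Psi=K_n(\lambda)$. For any such pair, conditions (a)--(c) of Theorem~\ref{thm:general} characterize $\lambda$-optimality among all implementable mechanisms.
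\end{proposition}

\subsection{Computing the prices}

Under Assumption~\ref{ass}, extra rent after work is useless, which suggests $\beta=0$. It remains to divide the budget $E\gamma\le\lambda$. Excusing type $\theta$ saves $y_\lambda(\theta)$ now and costs $K_{n-1}(\gamma(\theta))$ later. Formula \eqref{eq:gamma} raises all prices together. It stops raising a type's price once these two amounts are equal, and it stops altogether when the budget is exhausted.

\begin{lemma}\label{lem:water}
Let $F$ be arbitrary, and set $\gamma^*=0$ if $n=1$. The pair $(0,\gamma^*)$ is admissible, and for this pair and every $G$,
\[
\int\Psi\,dG\ \ge\ \lambda\Delta-E\big(y_\lambda-K_{n-1}(\gamma^*)\big)^+ .
\]
Equality holds if $1-q_G$ agrees almost everywhere with a nondecreasing function of $y_\lambda$ that equals $0$ where $y_\lambda\le0$ and equals $1$ where $y_\lambda>K_{n-1}(\gamma^*)$. For $n\ge2$, the bound is the right side of \eqref{eq:closed}, and it is below $\lambda\Delta$ exactly when $\bar\gamma<\infty$.
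\end{lemma}

The menu $C_n(\lambda)$ is constructed to attain this bound and to make the last two terms of \eqref{eq:identity} vanish.

\section{Properties of the Optimal Mechanism}\label{sec:properties}

\subsection{Comparative statics}

Under Assumption~\ref{ass}, Theorem 2 of \citet{Liu} shows that the always-working mechanism is the best deterministic mechanism when $\alpha$ exceeds a threshold. We obtain an exact test for optimality among all mechanisms, without the assumption.

\begin{theorem}\label{thm:always}
For every $F$ and $N\ge2$, the always-working mechanism is optimal if and only if
\[
\int_0^\infty\Pr\big(\bar\phi_1(\theta)>\alpha+K_{N-1}(t)\big)\,dt\le1 .
\]
The values $\alpha\ge\hi$ for which this holds form an interval $[\hat\alpha_N,\infty)$, and $\hat\alpha_N$ is nonincreasing in $N$.
\end{theorem}

\subsection{The explicit solution beyond Assumption~\ref{ass}}

Adding a constant to all costs and to $\alpha$ leaves $\Delta$ and the distribution of $y_\lambda$ unchanged, and a large constant makes Assumption~\ref{ass} true. The recursion in Theorem~\ref{thm:closed}(i) can therefore be run for any $F$. Call its output $\hat K_n$, and let $\hat C_n(\lambda)$ be the menus obtained by using $\hat K_{n-1}$ in \eqref{eq:cap} and \eqref{eq:gamma}.

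\begin{corollary}\label{cor:shift}
For every $F$, the principal earns at most $N(\alpha-\mu)-\hat K_N(1)$. The menu $\hat C_N(1)$ attains this bound if every full-work contract in it has rent at least $\Delta$.
\end{corollary}

For $N=2$ it suffices that $c(1)\ge\Delta$. This holds for costs uniform on $[0,1]$ and $\alpha=1$. There Assumption~\ref{ass} fails, yet the translate of the mechanism in Table~\ref{tab:example} is optimal. So the restriction to long horizons in Theorem~\ref{thm:converse}(i) cannot be dropped.

\section{Extension: Persistent Costs}\label{sec:persistent}

\citet{Liu} conjectures that persistence may reinforce consecutive working, since an agent who starts at a low cost expects low costs later. The following example shows that the opposite can happen.

Let $N=2$ and $\alpha=2$. Let $X$ and $Z$ be independent and uniform on $[0,1]$, and set
\[
\theta_1=1+X,\qquad \theta_2=1+Y,\qquad Y=\rho X+(1-\rho)Z .
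\]
All costs lie in $[1,2]$, so the inequality in Assumption~\ref{ass} holds for every marginal and conditional distribution. At $\rho=0$, the best deterministic mechanism is consecutive by Liu's theorem.

\begin{proposition}\label{prop:persistent}
For every $\rho\in(0,1)$, some deterministic mechanism earns strictly more than every consecutive deterministic mechanism.
\end{proposition}

With persistent costs, a duty to work tomorrow is less burdensome for low types than for the marginal type, so it adds to today's information rent. To build a deposit, the principal pushes the starting cutoff above the static optimum. At that cutoff, the added rent outweighs the surplus from work at the highest second-period costs. She therefore gains by allowing some agents to stop.

\section{Conclusion}\label{sec:conclusion}

With i.i.d.\ costs, optimal dynamic rewards take the form of a balance and a random wage. When $\lo+\mu\ge\hi$, the optimum is an explicit menu of lotteries over starting dates. Over long horizons, this inequality is also necessary for any nontrivial consecutive mechanism to be optimal.

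Two questions remain. When the inequality fails and the horizon is short, Theorem~\ref{thm:general} characterizes the optimum, but we have no closed-form test that is both necessary and sufficient for it to be consecutive. With persistent costs, we have only a two-period counterexample for deterministic mechanisms, and we do not know the optimal mechanism.

\appendix
\section{Proofs}

\subsection{Tools for the proofs}\label{app:tools}

\emph{Ironing} \citep{Myerson81}. Let $H(z)=\int_0^z\phi_\lambda(F^{-1}(t))\,dt$, let $\bar H$ be its greatest convex minorant on $[0,1]$, and put $\bar\phi_\lambda=\bar H'\circ F$. Since $H$ is continuously differentiable, $\bar\phi_\lambda$ is continuous. Also $\bar\phi_\lambda(\lo)=\inf_{z>0}H(z)/z=\lo<\alpha$. For nondecreasing $s:\Theta\to[0,1]$, integration by parts gives
\begin{equation}\label{eq:iron}
E\big[s(\bar\phi_\lambda-\phi_\lambda)\big]=\int(H-\bar H)(F(\theta))\,ds(\theta)\ge0 .
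\end{equation}
Equality holds if $s$ is a function of $\bar\phi_\lambda$, because $\bar\phi_\lambda$ is locally constant where $H>\bar H$.

\emph{Maximum theorem} \citep[Theorems 17.31 and 18.19]{AB}. Minimize a continuous function over a continuous correspondence between separable metric spaces with nonempty compact values. The minimum is continuous in the parameter, and a minimizer can be selected in a Borel way.

\emph{Minimax theorem} \citep{Fan}. Let $\mathcal X$ be compact and convex, and let $\mathcal Y$ be convex. If a real function on $\mathcal X\times\mathcal Y$ is continuous and convex in the first variable and concave in the second, then $\min_{\mathcal X}\sup_{\mathcal Y}=\sup_{\mathcal Y}\min_{\mathcal X}$.

\emph{Subsequence theorem} \citep{Komlos}. An $L^1$-bounded sequence of random vectors has a subsequence whose Ces\`aro means converge almost surely to an integrable limit.

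We give the set $\mathcal G$ of probability measures on $\Theta$ the weak topology, in which it is compact and metrizable.

\subsection{Proof of Lemma \ref{lem:ic}}

Future costs are independent of the current one, and continuations are implementable. So the most that type $\theta$ can obtain after reporting $r$ is
\[
q(r)\max\{w_1(r)-\theta,\,0\}+s(r)w_0(r).
\]
Let $\mathcal U(\theta)=q(\theta)(w_1(\theta)-\theta)+s(\theta)w_0(\theta)$ and $u=\mathcal U(\hi)$. By the standard envelope characterization, misreporting followed by obedience is unprofitable if and only if $q$ is nonincreasing and $\mathcal U(\theta)=u+\int_\theta^{\hi}q$. The latter equation is \eqref{eq:env}. Reporting $r$ and quitting when told to work yields $s(r)w_0(r)$ to every type. This is unprofitable for all types if and only if $s(r)w_0(r)\le\min\mathcal U=u$.

Every nonincreasing $q:\Theta\to[0,1]$ equals some $q_G$ outside a countable set. Fubini's theorem gives $\int_\theta^{\hi}q_G=P_G(\theta)-\theta q_G(\theta)$ and $E\,\mathcal U=u+\int Fq=u+\int A\,dG$. \qed

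\subsection{Proof of Proposition \ref{prop:frontier}}

If $s(u+P)\le u$, rule \eqref{eq:update} gives $w_0=w_1=u+P$. Otherwise it gives $w_0=u/s$ and $w_1=P/q$. In both cases,
\begin{equation}\label{eq:facts}
qw_1+sw_0=u+P,\qquad sw_0=\min\{u,s(u+P)\},\qquad u\le w_0\le w_1 .
\end{equation}
By Lemma~\ref{lem:ic} and induction, every wage-lottery mechanism is implementable and its rent equals its initial balance.

We prove the rest by induction, starting from $\ell_0=0$. Write $\ell=\ell_{n-1}$. Put $g(s,m)=s\ell(m/s)$ for $s>0$ and $g(0,m)=0$. Since $\ell$ is bounded, continuous and convex, $g$ is continuous and convex on $[0,1]\times[0,\infty)$. Hence
\[
h(q,P,u)=\min_{0\le m\le u}\{g(1-q,m)+g(q,u+P-m)\}
\]
is continuous and convex. It is nonincreasing in $u$ because $\ell$ is nonincreasing.

On $[0,u+P]$ the minimand is convex in $m$. By Jensen's inequality and monotonicity it is at least $\ell(u+P)$, with equality at $m=s(u+P)$. Its minimum on $[0,u]$ is therefore attained at $m=\min\{u,s(u+P)\}$. By \eqref{eq:facts}, $h=s\ell(w_0)+q\ell(w_1)$ for the balances in \eqref{eq:update}.

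Define
\[
J(u,G)=E\big[(1-q_G)(\alpha-\theta)+h(q_G,P_G,u)\big].
\]
This function is convex, and nonincreasing in $u$. It is continuous, because weak convergence of $G$ implies bounded, almost everywhere convergence of $q_G$ and $P_G$. For any implementable $M$, Lemma~\ref{lem:ic} and the choice $m=sw_0$ give $D(M)\ge J(u,G)$. Thus
\begin{equation}\label{eq:bellman}
\ell_n(v)\ge\min\Big\{J\Big(v-\int A\,dG,\ G\Big):\ \int A\,dG\le v\Big\}.
\end{equation}
The constraint correspondence has a closed graph and nonempty compact values. It is lower hemicontinuous, since any $G$ can be mixed with the point mass at $\lo$. So the right side of \eqref{eq:bellman} is continuous in $v$ and has a Borel minimizer. Using that minimizer now, and the inductively given rule afterwards, attains equality in \eqref{eq:bellman}. The right side is convex because it is the partial minimum of a jointly convex function over a convex set. Monotonicity is immediate from the definition of $\ell_n$. \qed

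\medskip
We have $K_n(\lambda)=\inf_{v\ge0}\{\lambda v+\ell_n(v)\}$ and $\ell_n(\Delta)=0$, so the infimum is attained in $[0,\Delta]$. This proves Theorem~\ref{thm:general}(i).

\subsection{Proof of Lemma \ref{lem:basic}}

(i) $K_n$ is an infimum of affine functions, so it is concave. The always-working mechanism gives $0\le K_n(\lambda)\le\lambda\Delta$, so $K_n$ is continuous at zero as well. Given an $n$-period mechanism, replace each last-period continuation by a payment equal to its rent. This preserves implementability and $U$, and does not increase $D$. Hence $K_{n-1}\le K_n$.

(ii) If $D=0$, then $q=1$ almost everywhere, so $U\ge\int F=\Delta$.

(iii) Posting the wage $c$ in every period gives $\lambda U+D=n[\lambda A(c)+L(c)]$. At $c=\lo$, this equals $n(\alpha-\mu)$ and has derivative $-nf(\lo)(\alpha-\lo)<0$. Hence $K_n(\lambda)<n(\alpha-\mu)$. If $U=0$, then $u=0$, and almost everywhere $q=0$ and $w_0=0$. By induction $D=n(\alpha-\mu)$, so the mechanism is not $\lambda$-optimal.

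(iv) The inequality restates $K_n(t)\le tU(M)+D(M)$. A $\lambda$-optimal mechanism exists and has positive rent, so $K_n(t)<K_n(\lambda)$ for $t<\lambda$. If $M'$ is $t$-optimal, adding the inequalities for $M$ and $M'$ gives $(t-\lambda)(U(M)-U(M'))\ge0$. \qed

\subsection{Proof of Proposition \ref{prop:dual} and Theorem \ref{thm:general}(ii)--(iii)}

By Fubini's theorem,
\[
\int\Psi\,dG=\lambda\int A\,dG+E\big[s(\alpha-\theta)+sK(\gamma)+qK(\beta)-\beta P_G\big].
\]
Add $(\lambda-E\gamma)u+\mathcal R$. Since $D(M)=E[s(\alpha-\theta)+sD(M^0)+qD(M^1)]$, the sum is
\[
\lambda U(M)+D(M)+E\big[\beta(qw_1+sw_0-u-P_G)\big].
\]
The last term vanishes by \eqref{eq:env}. This proves \eqref{eq:identity}. It follows that $\min\Psi\le K_n(\lambda)$ for every admissible pair.

For the reverse inequality, let $\mathcal Y$ be the convex set of integrable pairs with $0\le\beta\le\gamma$, and put
\[
\mathcal L(u,G;\beta,\gamma)=\int\Psi\,dG+(\lambda-E\gamma)u .
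\]
We claim that $\sup_{\mathcal Y}\mathcal L\ge K_n(\lambda)$ for all $u\ge0$ and $G\in\mathcal G$. First let $u>0$. Take the wage-lottery mechanism that starts with $(u,G)$ and continues as in Proposition~\ref{prop:frontier}. Using right derivatives, set $\gamma=-\ell_{n-1}'(w_0)$ and $\beta=-\ell_{n-1}'(w_1)$. By \eqref{eq:facts}, $0\le\beta\le\gamma\le-\ell_{n-1}'(u)<\infty$. By convexity, the continuations are $\gamma(\theta)$-optimal and $\beta(\theta)$-optimal, respectively. For each $\theta$, either $sw_0=u$, or $w_0=w_1$ and hence $\beta=\gamma$. So $\mathcal R=0$, and \eqref{eq:identity} gives $\mathcal L\ge K_n(\lambda)$. If $u=0$, the pair chosen for $(u',G)$ with $u'>0$ gives $\mathcal L(0,G;\beta,\gamma)\ge K_n(\lambda)-\lambda u'$. Letting $u'\downarrow0$ proves the claim.

The function $\mathcal L$ is continuous and affine in $(u,G)$, and concave in $(\beta,\gamma)$. For each integer $k\ge1$, the minimax theorem with $\mathcal X=[0,k]\times\mathcal G$ yields $(\beta_k,\gamma_k)\in\mathcal Y$ whose function $\Psi_k$ satisfies
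\[
\min\Psi_k-k(E\gamma_k-\lambda)^+\ge K_n(\lambda)-1/k .
\]
Since $\Psi_k(\lo)\le n(\alpha-\mu)$, we have $\limsup E\gamma_k\le\lambda$. By the subsequence theorem, the Ces\`aro means of a subsequence converge almost everywhere to a pair $(\beta,\gamma)$. This pair is admissible by Fatou's lemma.

Fix $c$. By concavity, the values of \eqref{eq:psi} along the Ces\`aro means have limit inferior at least $K_n(\lambda)$. The terms involving $K$ converge, since $K$ is bounded and continuous. By Fatou's lemma and $c\ge0$, the term $-c\int_{\lo}^c\beta\,dF$ is at least the limit superior of the corresponding terms along the means. Thus the limit pair has $\Psi(c)\ge K_n(\lambda)$ for every $c$. This proves Theorem~\ref{thm:general}(ii).

For any maximizing pair, \eqref{eq:identity} becomes
\[
\lambda U(M)+D(M)-K_n(\lambda)=\int(\Psi-\min\Psi)\,dG+(\lambda-E\gamma)u+\mathcal R .
\]
All terms on the right are nonnegative, and they vanish exactly under (a)--(c). \qed

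\subsection{Proof of Lemma \ref{lem:water}}

Let $n\ge2$, $K=K_{n-1}$ and $y=y_\lambda$. Since $K$ is continuous and strictly increasing from zero,
\[
\gamma^*(\theta)=\int_0^{\bar\gamma}\ind\{y(\theta)>K(t)\}\,dt .
\]
By \eqref{eq:cap}, $E\gamma^*\le\lambda$. In particular $\gamma^*$ is finite outside a null set, which we ignore. If $\bar\gamma=\infty$, then $K(\gamma^*)=y^+$. If $\bar\gamma<\infty$, then
\begin{equation}\label{eq:finite}
E\gamma^*=\lambda,\qquad K(\gamma^*)=\min\{y^+,K(\bar\gamma)\},\qquad \Pr\big(y>K(\bar\gamma)\big)>0 .
\end{equation}
The last inequality holds because the integral in \eqref{eq:cap} keeps growing beyond $\bar\gamma$. This proves admissibility and the last sentence of the lemma.

Now let $n\ge1$. With $s=1-q_G$, we have $\int A\,dG=\Delta-E[sF/f]$. So for any admissible pair $(0,\gamma)$, \eqref{eq:iron} gives
\begin{equation}\label{eq:betazero}
\int\Psi\,dG=\lambda\Delta+E\big[s\big(\alpha-\phi_\lambda+K(\gamma)\big)\big]\ge\lambda\Delta-E\big[s\big(y-K(\gamma)\big)\big],
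\end{equation}
with equality if $s$ is a function of $y$. Take $\gamma=\gamma^*$ and use $0\le s\le1$. The equality conditions follow because $y-K(\gamma^*)$ is negative only where $y<0$. \qed

\subsection{Proof of Theorem \ref{thm:closed}}

(i) We show by induction that $C_n(\lambda)$ is implementable, has rent $v_n(\lambda)$, and has $\lambda U+D$ equal to the bound in Lemma~\ref{lem:water}. That bound is at most $K_n(\lambda)$ by \eqref{eq:identity}. Hence $C_n(\lambda)$ is $\lambda$-optimal, the stated formulas hold, and $(0,\gamma^*)$ is a maximizer in Theorem~\ref{thm:general}(ii).

For $n=1$, the posted wage has $u=0$, $\mathcal R=0$ and $s=\ind\{y_\lambda>0\}$, so it attains the bound. For $n\ge2$ and $\bar\gamma=\infty$, the always-working mechanism attains the bound $\lambda\Delta$.

Let $n\ge2$ and $\bar\gamma<\infty$. By the induction hypothesis and Lemma~\ref{lem:basic}, $v_{n-1}$ is positive and nonincreasing. So $s$ takes values in $[0,1]$ and is a nondecreasing function of $y_\lambda$. It equals $0$ where $y_\lambda\le0$, and it equals $1$ where $y_\lambda>K_{n-1}(\bar\gamma)$. All objects in Definition~\ref{def:menu} are Borel in $(\lambda,\theta)$, since $\bar H$ is continuous in $\lambda$ and $v_{n-1}$ is monotone.

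For $\theta\le c(\lambda)$ we have $sw_0=0$, and for $\theta>c(\lambda)$ we have $sw_0=u$. Thus \eqref{eq:veto} holds, and the formula for $w_1$ gives \eqref{eq:env}. Wherever $q>0$,
\[
w_1\ge c(\lambda)>\lo\ge\Delta ,
\]
so the full-work contracts are implementable. This is the only use of Assumption~\ref{ass}. By Lemma~\ref{lem:ic}, $C_n(\lambda)$ is implementable and has rent $v_n(\lambda)$.

Apply \eqref{eq:identity} with the pair $(0,\gamma^*)$. We have $E\gamma^*=\lambda$, and $sw_0=u$ wherever $\gamma^*>0$. The continuation after work has $D=0$, and the continuation after shirking is $\gamma^*(\theta)$-optimal. So $\lambda U+D=\int\Psi\,dG$, which equals the bound by Lemma~\ref{lem:water}.

(ii) The case $n=1$ is trivial. For $n\ge2$, apply condition (c) with the maximizer $(0,\gamma^*)$. Almost surely, the continuation after work is $0$-optimal and hence has $D=0$. The continuation after shirking is $\gamma^*(\theta)$-optimal and hence consecutive by induction.

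(iii) Suppose that a deterministic $M$ is $\lambda$-optimal. Since $K_n(\lambda)<\lambda\Delta$, we have $\lambda>0$ and $u\le U(M)<\Delta$. Thus $s>0$ with positive probability. Condition (c) and Lemma~\ref{lem:basic}(iii) give $w_0>0$ almost everywhere on that event, so $u>0$ by \eqref{eq:veto}.

The function $\gamma^*$ is continuous and runs from $0$ to $\bar\gamma>0$. Hence $\{0<\gamma^*<\varepsilon\}$ has positive probability for each $\varepsilon>0$. Almost everywhere on this set, condition (b) gives $sw_0=u$, so $s=1$ and $w_0=u$. Condition (c) then gives $\ell_{n-1}(u)\le K_{n-1}(\gamma^*)\le\varepsilon\Delta$. Therefore $\ell_{n-1}(u)=0$. Proposition~\ref{prop:frontier} and Lemma~\ref{lem:basic}(ii) imply $u\ge\Delta$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:converse}}

We first record a bound that holds for every $F$. By Lemma~\ref{lem:ic},
\[
U(M)+D(M)=\Delta+u+E[s(\alpha-\phi_1)]+E[sD(M^0)+qD(M^1)].
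\]
Also $\phi_1\le\hi+1/\fl\le\lo+2/\fl$. If $\alpha>\lo+2/\fl$, every mechanism with $D>0$ is therefore strictly worse than the always-working mechanism. In parts (i) and (ii) we may thus assume
\begin{equation}\label{eq:alpha}
\alpha-\lo\le2/\fl .
\end{equation}
Since Assumption~\ref{ass} fails, $\lo<\Delta<\hi$ and $A(\Delta)=E(\Delta-\theta)^+>0$.

\subsubsection*{Part (i)}

Call $(n,\lambda)$ \emph{critical} if some $\lambda$-optimal $n$-period mechanism is consecutive and has $D>0$. This requires $\lambda>0$.

\medskip
\noindent\textbf{Claim.} \emph{Let $(n,\lambda)$ be critical with $n\ge2$, and let $c\in(\lo,\hi)$ satisfy $\phi_\lambda<\hi$ on $I=[\lo,c]$. Then $\lambda A(\Delta)\le n(\alpha-\mu)$, and $(n-1,\lambda')$ is critical for some $\lambda'\ge\lambda\big(1+F(c)^2\mu/\hi\big)$.}

\medskip
Such a $c$ exists because $\phi_\lambda(\lo)=\lo$. Let $M$ be a mechanism witnessing criticality, let $(\beta,\gamma)$ be a maximizer in Theorem~\ref{thm:general}(ii), and write $K=K_{n-1}$. Statements about types are understood almost everywhere.

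\emph{Step 1: low types work.} The function $\Psi$ is absolutely continuous, and on $I$,
\begin{align*}
\Psi'(t)&=\lambda F(t)-\int_{\lo}^t\beta\,dF-f(t)\big[\alpha-t+K(\gamma(t))-K(\beta(t))+t\beta(t)\big]\\
&\le f(t)\big(\phi_\lambda(t)-\alpha\big)<0 .
\end{align*}
By condition (a), $q=1$ on $I$. Since $M$ is consecutive, $D(M^1)=0$ wherever $q>0$, and so $w_1\ge\Delta$ there. Every type can imitate a type in $I$ or quit, so $U(M)\ge A(\Delta)$. Hence $\lambda A(\Delta)\le K_n(\lambda)\le n(\alpha-\mu)$.

\emph{Step 2: prices after work are low.} From $\lambda U(M)+D(M)\le\lambda\Delta$ and $D(M)>0$ we obtain $U(M)<\Delta$. Therefore
\begin{equation}\label{eq:strict}
K(t)\le K_n(t)\le tU(M)+D(M)<t\Delta\qquad\text{for all }t>\lambda .
\end{equation}
Where $q>0$, condition (c) gives $K(\beta)=\beta w_1\ge\beta\Delta$. So $\beta\le\lambda$ there, by \eqref{eq:strict}. Using Lemma~\ref{lem:basic}(i), we find that on $I$,
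\[
\beta\Delta\le K(\beta)\le K_n(\lambda)\le\Psi(\hi)=\lambda\Delta+E[K(\beta)-\hi\beta]\le\lambda\Delta-\mu E\beta .
\]
Put $p=F(c)$ and $B=\int_I\beta\,dF\le E\beta$. Integrating over $I$ gives $B\Delta\le p(\lambda\Delta-\mu B)$, that is, $B\le p\lambda\Delta/(\Delta+p\mu)$.

\emph{Step 3: some prices after shirking are high.} Since $U(M)<\Delta$, shirking has positive probability. Condition (c), Lemma~\ref{lem:basic}(iii) and \eqref{eq:veto} give $u>0$. By condition (b), $E\gamma=\lambda$, and $\gamma=\beta\le\lambda$ wherever $s=0$. Thus
\[
E[\gamma\mid\theta>c]=\frac{\lambda-B}{1-p}\ge\lambda\Big(1+\frac{p^2\mu}{(1-p)(\Delta+p\mu)}\Big)\ge\lambda\Big(1+\frac{p^2\mu}{\hi}\Big).
\]
On a set of positive probability, $\gamma$ is at least the last quantity. On that set $s>0$, so $M^0(\theta)$ is consecutive and $\gamma(\theta)$-optimal. It has $D>0$ by \eqref{eq:strict} and Lemma~\ref{lem:basic}(ii). This proves the claim.

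Put $\Lambda=4/(\fl A(\Delta))$, and fix $c_*\in(\lo,\hi)$ with $\phi_\Lambda<\hi$ on $[\lo,c_*]$. This $c_*$ satisfies the hypothesis of the claim for all $\lambda\le\Lambda$. Suppose that $(N,1)$ is critical, with $N\ge2$. Apply the claim repeatedly, using $c_*$ whenever the current price is at most $\Lambda$. We obtain critical pairs $(n,\lambda_n)$ with $1=\lambda_N<\dots<\lambda_2$. The claim and \eqref{eq:alpha} give $\lambda_2\le\Lambda$. So $c_*$ was used at every step, and
\[
\big(1+F(c_*)^2\mu/\hi\big)^{N-2}\le\Lambda .
\]
Let $N_0$ be the least $N\ge2$ that violates this inequality. It depends only on $F$. For $N\ge N_0$, an optimal consecutive mechanism has $D=0$, and hence $U=\Delta$.

\subsubsection*{Part (ii)}

Let $N\ge2$, and suppose that the menu with cutoffs $c_1,\dots,c_N$ is optimal among deterministic mechanisms. Let $U_t$ and $D_t$ be the rent and the lost surplus from period $t$ onward for an agent who has not started. Let $r_t$ be his continuation rent after starting in period $t$. With $U_{N+1}=D_{N+1}=0$,
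\begin{equation}\label{eq:det}
c_t=r_t-U_{t+1},\qquad U_t=U_{t+1}+A(c_t),\qquad D_t=L(c_t)+(1-F(c_t))D_{t+1}.
\end{equation}
Implementability requires $r_t\ge\Delta$ for $t<N$.

Fix $k\in\{N-1,N\}$. Hold $r_1,\dots,r_{k-1}$ fixed, and replace the period-$k$ continuation of an agent who has not started by an implementable one with nearby $(U_k,D_k)$. Let the earlier cutoffs adjust according to \eqref{eq:det}. They remain interior, so the new mechanism is implementable by Lemma~\ref{lem:ic}. Put $\pi_t=\prod_{i<t}(1-F(c_i))>0$. Since $dU_t/dU_{t+1}=1-F(c_t)$, we have $dU_1/dU_k=\pi_k$ and $dc_t/dU_k=-\pi_k/\pi_{t+1}$ for $t<k$. Also $\partial D_1/\partial c_t=-\pi_tf(c_t)(\alpha-c_t+D_{t+1})$. The first-order change in $U_1+D_1$ is therefore $\pi_k(m_k\,dU_k+dD_k)$, where
\[
m_k=1+\sum_{t<k}\frac{f(c_t)(\alpha-c_t+D_{t+1})}{1-F(c_t)}\ \ge\ 1+(k-1)\frac{\fl}{\fh}\ \ge\ (N-1)\frac{\fl}{\fh}.
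\]

Now lower $c_k$ and $r_k$ by $\varepsilon$, keeping $U_{k+1}$ and $D_{k+1}$ fixed. To first order, $U_k$ falls by $F(c_k)\varepsilon$ and $D_k$ rises by $f(c_k)(\alpha-c_k+D_{k+1})\varepsilon$. If $k=N-1$ and $r_k=\Delta$, also replace the full-work contract that follows a start in period $k$ by the posted wage $c$ with $A(c)=\Delta-\varepsilon$. Since $c=\hi-\varepsilon+o(\varepsilon)$, this adds at most $\fh(\alpha-\lo)\varepsilon+o(\varepsilon)$ to $D_k$. Using $D_N\le\alpha-\lo$, optimality gives
\[
m_NF(c_N)\le\fh(\alpha-\lo),\qquad m_{N-1}F(c_{N-1})\le3\fh(\alpha-\lo).
\]
Finally, $r_{N-1}\ge\Delta$ and $A(c)\le c-\lo\le F(c)/\fl$. Together with \eqref{eq:alpha}, these yield
\[
\Delta-\lo\le c_{N-1}-\lo+A(c_N)\le\frac{F(c_{N-1})+F(c_N)}{\fl}\le\frac{8\fh^{\,2}}{\fl^3(N-1)} .
\]

\subsubsection*{Part (iii)}

For small $\eta>0$, put $p=(\Delta-\eta^2)/(\hi-\lo-\eta/2)$. As $\eta\to0$, $p$ tends to $\Delta/(\hi-\lo)\in(0,1)$. Let the density equal $p/\eta$ on $[\lo,\lo+\eta]$. Extend it continuously and positively so that the remaining mass $1-p$ has conditional mean $\hi-\eta^2/(1-p)$. This is possible because that number lies in $(\lo+\eta,\hi)$. Then $E(\hi-\theta)=\Delta$, so the mean is $\mu$. With $\alpha=\hi$, we have $L(\lo+\eta)=\eta^2$.

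In a consecutive mechanism with $N\ge2$, almost every type with $q>0$ has $w_1\ge\Delta$. Hence
\begin{equation}\label{eq:lower}
U+D\ge E\big[q(\Delta-\theta)^++s(\hi-\theta)\big]\ge E(\Delta-\theta)^+\ge p(\Delta-\lo-\eta).
\end{equation}
This is bounded away from zero as $\eta\to0$.

Now consider a wage-lottery mechanism with initial balance $\sqrt\eta$ and deterministic wages. At a balance $v\ge\Delta$, the wage is $\hi$. The balance then keeps rising and no further surplus is lost. At a balance $v<\Delta$, the wage is $\lo+h$, where $h=\min\{\eta,v/5\}$. The agent then works with probability $\pi=ph/\eta$, and $A(\lo+h)=\pi h/2<v$. The next balance $v'$ is at least $v+\xi$, where $\xi=hx-\pi h/2$ and $x$ is the action. We have $E\xi=\pi h/2$, $E\xi^2\le\pi h^2$ and $v+\xi\ge4h$. Thus
\[
E\frac1{v'}\le E\Big[\frac1v-\frac{\xi}{v^2}+\frac{\xi^2}{v^2(v+\xi)}\Big]\le\frac1v-\frac{\pi h}{4v^2}.
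\]
So $1/v$ is a positive supermartingale, and its expected decrease is at least $p/(100\eta)$ when $v<5\eta$. The expected number of such periods is at most $100\sqrt\eta/p$, and each loses at most $\Delta$ in expectation.

The balance, stopped when it first reaches $\Delta$, is a submartingale with values in $[0,\Delta+\hi]$. Its expected increase is at least $p\eta/2$ when $5\eta\le v<\Delta$. The expected number of such periods is at most $2(\Delta+\hi)/(p\eta)$, and each loses $\eta^2$ in expectation. Therefore, for every $N$,
\[
U+D\le\sqrt\eta+\frac{100\Delta\sqrt\eta}{p}+\frac{2(\Delta+\hi)\eta}{p}.
\]
For small $\eta$, this is below the bound in \eqref{eq:lower}. \qed

\subsection{Proof of Theorem \ref{thm:always}}

Take $n=N$ and $\lambda=1$, and write $K=K_{N-1}$ and $y=y_1$. The stated inequality says that $\bar\gamma=\infty$. In that case Lemma~\ref{lem:water} and \eqref{eq:identity} give $K_N(1)\ge\Delta$, so the always-working mechanism is optimal.

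Conversely, suppose that $K_N(1)=\Delta$ and $\bar\gamma<\infty$. Let $(\beta,\gamma)$ be a maximizer in Theorem~\ref{thm:general}(ii). Then $\Delta\le\Psi(\hi)\le\Delta-\mu E\beta$, so $\beta=0$ almost everywhere. For each $t$, let $v(t)>0$ be the rent of some $t$-optimal $(N-1)$-period mechanism. The function $s=\ind\{y>0\}\,v(\bar\gamma)/v(\gamma^*)$ is a nondecreasing function of $y$ with values in $[0,1]$. By Lemma~\ref{lem:basic}(iv) and \eqref{eq:finite},
\[
E\big[s\big(K(\gamma)-K(\gamma^*)\big)\big]\le v(\bar\gamma)\,E\big[\ind\{y>0\}(\gamma-\gamma^*)\big]\le v(\bar\gamma)(E\gamma-1)\le0 .
\]
Choose $G$ with $q_G=1-s$ almost everywhere. The equality case of \eqref{eq:betazero} gives
\[
\Delta\le\int\Psi\,dG\le\Delta-E\big[s\big(y-K(\gamma^*)\big)\big]=\Delta-E\big(y-K(\bar\gamma)\big)^+<\Delta,
\]
a contradiction.

The threshold property follows as in \citet{Liu}. Implementability and $U$ do not depend on $\alpha$, while $D$ is affine in $\alpha$ with slope in $[0,N]$. So $K_N(1)$ is continuous and nondecreasing in $\alpha$. It is at most $\Delta$, and it equals $\Delta$ when \eqref{eq:alpha} fails. It is also nondecreasing in $N$, by Lemma~\ref{lem:basic}(i). \qed

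\subsection{Proof of Corollary \ref{cor:shift}}

Add $\Delta$ to all costs and to $\alpha$. The shifted problem satisfies Assumption~\ref{ass}, so its value is $\hat K_N(1)$. An implementable mechanism for the original problem becomes one for the shifted problem, with the same $U$ and $D$, if we add $\Delta$ to the final payment for each period worked. Hence $K_N(1)\ge\hat K_N(1)$.

The menu $\hat C_N(1)$ has the same $U$ and $D$ as its shifted counterpart, and it satisfies \eqref{eq:env} and \eqref{eq:veto} at every history before the agent starts. It is therefore implementable whenever its full-work contracts are. \qed

\subsection{Proof of Proposition \ref{prop:persistent}}

By second-period incentive compatibility, a deterministic mechanism is equivalent to a menu of contracts $(x_1,p,k)$ with $p\ge0$ and $k\in[0,1]$. The agent takes action $x_1$ and receives $p$, plus $1+k$ if he works in period 2. He thus works in period 2 when $Y\le k$. Quitting at the outset is the contract $(0,0,0)$. Put
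\[
R(k,\xi)=E[(k-Y)^+\mid X=\xi],\qquad Q(k,\xi)=\Pr(Y\le k\mid X=\xi),
\]
so that $\partial_kR=Q$ and $\partial_\xi R=-\rho Q$. Type $X=\xi$ obtains $p-x_1(1+\xi)+R(k,\xi)$. The slope of this payoff in $\xi$ is at most $-1$ if $x_1=1$, and at least $-\rho$ if $x_1=0$. Hence there is a $c\in[0,1]$ such that types below $c$ work in period 1 and types above $c$ shirk. Let $\mathcal U(\xi)$ be the agent's equilibrium payoff.

\emph{Step 1: the best consecutive mechanism.} In a consecutive mechanism, almost all types below $c$ work twice, so they receive the same payment. Thus $\mathcal U(\xi)=\mathcal U(c)+(1+\rho)(c-\xi)$ for $\xi\le c$.

If $c=1$, set $k=0$. If $c<1$, let $(0,p,k)$ be a limit point of the contracts chosen by types $\xi\downarrow c$. Then $\mathcal U(\xi)\ge p+R(k,\xi)$ for all $\xi$, with equality at $c$. Suppose that a type $\xi>c$ chooses some $k'>k$. The incentive constraints of $\xi$ and $c$ give $\int_k^{k'}[Q(t,\xi)-Q(t,c)]\,dt\ge0$. The integrand is nonpositive, and it is negative where $0<Q(t,\xi)<1$. Hence $Q(k',\xi)=Q(k,\xi)$. So, almost surely, a type above $c$ works in period 2 only if $Y\le k$.

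Subtracting rents from surplus, we find that the principal earns at most
\[
\Pi(c,k)=\int_0^c[1-\xi+R(1,\xi)]\,d\xi-cR(k,c)-\frac{(1+\rho)c^2}{2}+(1-k)\int_c^1Q(k,\xi)\,d\xi .
\]
This payoff is attained by offering $(0,0,k)$ and $(1,p_c,1)$, where $p_c=1+c+R(k,c)-R(1,c)\ge0$. So a maximizer $(c,k)$ of $\Pi$ on $[0,1]^2$ gives a best consecutive mechanism.

\emph{Step 2: a maximizer has $c>1/2$.} Differentiation gives
\[
\partial_c\Pi=1-2c+E\big[\big(\rho(1-2c)+(1-\rho)(1-Z)\big)\ind\{Y>k\}\ \big|\ X=c\big].
\]
For $c\le1/2$, this is positive unless $c=1/2$ and $Q(k,c)=1$. In that case $1-k\le\rho/2$. Since $\int_c^1Q(k,\xi)\,d\xi=[R(k,c)-R(k,1)]/\rho$, we then have
\[
\partial_k\Pi=-\frac12-\int_c^1Q(k,\xi)\,d\xi+\frac{1-k}{\rho}\big[1-Q(k,1)\big]<0,
\]
so lowering $k$ raises $\Pi$. Hence $c>1/2$.

\emph{Step 3: an improvement.} Let $0<\delta<\min\{c,(1-\rho)/\rho\}$ and $k_\delta=1-\rho+\rho(c-\delta)$. Replace $(1,p_c,1)$ by $(1,p',k_\delta)$, where $p'\ge p_c$ leaves the payoff of type $c$ unchanged. By the comparison of slopes above, the cutoff remains $c$. The payoff of a type $\xi\le c$ falls by $O(c)-O(\xi)$, where
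\[
O(\xi)=E[(Y-k_\delta)^+\mid X=\xi]=\frac{\rho^2\big((\xi-c+\delta)^+\big)^2}{2(1-\rho)} .
\]
Put $\kappa=\rho^2\delta^2/(2(1-\rho))$. Expected rent falls by $\kappa(c-\delta/3)$. Surplus falls by at most
\[
(1-k_\delta)\Pr(X<c,\ Y>k_\delta)=\kappa(1-c+\delta).
\]
The principal therefore gains at least $\kappa(2c-1-4\delta/3)$, which is positive for small $\delta$. \qed

\end{document}
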